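\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\av}{avg}

\begin{document}

\title[Estimates for $\dbar$ on Symmetric Products]{$L^p$ and Uniform Estimates for the $\dbar$-Problem on Symmetric Products of Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $\dbar$-equation with $L^p$ estimates on the symmetric product $\Sigma^nU\subset\C^n$ of any bounded finitely connected planar domain $U$, for $(0,q)$-forms of every degree and every $p\in[1,\infty]$. No regularity of $\partial U$ is assumed. If $U$ has no punctures, one integral operator serves for all $p$. This applies in particular to the symmetrized polydisc $\G_n$.

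For $U$ without punctures we also construct a projection onto the Bergman space $A^p(\Sigma^nU)$ that is bounded for $1\le p<\infty$. The Bergman projection of $\G_n$ is known to be bounded only for $\frac{2n}{n+1}<p<\frac{2n}{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ and $w\in\C^n$, let $\Phi(w)$ be the polynomial $(x-w_1)\cdots(x-w_n)$, identified with the vector of its $n$ lower coefficients. The \emph{$n$-fold symmetric product} of a domain $U\subset\C$ is
\begin{equation}
\Sigma^nU=\Phi(U^n)=\{\text{monic polynomials of degree $n$ with all zeros in $U$}\}.
\end{equation}
It is a pseudoconvex domain in $\C^n$. The map $\Phi:U^n\to\Sigma^nU$ is a branched covering with deck group $S_n$ and Jacobian $J(w)=\pm\prod_{i<j}(w_i-w_j)$.

The basic example is the \emph{symmetrized polydisc} $\G_n=\Sigma^n\D$, which arises in spectral interpolation and in the theory of invariant metrics (see \cite{AY04}). The boundary of $\Sigma^nU$ is not Lipschitz, even when $\partial U$ is smooth \cite{CG15}. The Bergman projection is also irregular: by \cite{CKY19,CJY20,HW23}, it is bounded on $L^p(\G_n)$ exactly when
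\begin{equation}\label{eq:HW}
\frac{2n}{n+1}<p<\frac{2n}{n-1}.
\end{equation}

We ask for which $p$ and $q$ the equation $\dbar u=f$, with $f$ a $\dbar$-closed $(0,q)$-form, can be solved with $L^p$ estimates on $\Sigma^nU$. The case $p=2$ is H\"ormander's theorem \cite{Hor65}, and the case $q=n$ is elementary. For other exponents pseudoconvexity is in general not enough, even with a smooth boundary \cite{Sib80}. The closest results known to us are the following.
\begin{itemize}
\item Chakrabarti and Gorai \cite{CG15} solved the equation in $C^\infty(\overline{\Sigma^nU})$, in all degrees, when $\partial U$ is smooth.

\item On the Cartesian product $U^n$, uniform estimates for $(0,1)$-forms were obtained by Yuan \cite{Yua22} and Li \cite{Li22}, following \cite{FP19,DPZ20}. Pulling back by $\Phi$ and averaging gives the case $p=\infty$, $q=1$ on $\Sigma^nU$ when $\partial U$ is $C^2$. Yao and Zhang \cite{YaZ25} proved Sobolev estimates in all degrees on products of Lipschitz planar domains. For $p<\infty$, however, the change of variables introduces the weight $|J|^2$.

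\item Zhang \cite{Zha22} proved $L^p$ estimates for $(0,1)$-forms on products of $C^2$ planar domains, with weights that are Muckenhoupt weights in each variable. That paper suggests applying this theorem and the framework of \cite{YuZ} to proper holomorphic images of products. Applied to $J^k\Phi^*f$ with the weight $|J|^{2-kp}$, for $k=0,1,2$, the theorem gives the case $q=1$ on $\Sigma^nU$ for
\[
p\in\Big(1,\frac{n}{n-1}\Big)\cup\Big(\frac{2n}{n+1},\frac{2n}{n-1}\Big)\cup(n,\infty).
\]
Two gaps appear when $n\ge3$. Every $p\in(1,\infty)$ other than $2$ lies in one of them once $n$ is large.

\item Khanh and Nguyen \cite{KN26} reached all $1<p<\infty$ on another family of quotients of products, the rational Hartogs triangles. They multiply the pulled-back data by a power of a coordinate, solve on the bidisc, and average over the deck group. Their Jacobian vanishes only on one line, whereas $J$ vanishes on $\binom n2$ hyperplanes which all meet.
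\end{itemize}
For $2\le q\le n-1$ we know of no $L^p$ estimate with $p\ne2$, even on $\G_n$. There is an additional obstacle in these degrees: a bounded invariant $(0,q-1)$-form on $U^n$ may descend to a form that blows up like $1/|J|$.

Our main result answers the question for all exponents and all degrees, with no assumption on the regularity of $\partial U$.

\begin{theorem}\label{thm:main}
Let $U\subset\C$ be a bounded finitely connected domain, $1\le q\le n$ and $1\le p\le\infty$. There is a bounded linear operator
\[
T:L^p_{(0,q)}(\Sigma^nU)\to L^p_{(0,q-1)}(\Sigma^nU)
\]
such that $\dbar Tf=f$ whenever $\dbar f=0$. If $U$ has no isolated boundary points, then $T$ and the bound for its norm can be taken independent of $p$.
\end{theorem}

Most of the work takes place on the following class of domains. We say that a bounded domain $U$ has \emph{thick complement} if, for some $\kappa>0$, the set $\overline{D}(\lambda,r)\setminus U$ contains a continuum of diameter at least $\kappa r$ whenever $\lambda\in\partial U$ and $0<r<\diam U$. Such a domain may be infinitely connected. A continuum through $\lambda$ that leaves $\overline D(\lambda,r)$ has a subcontinuum in this disc joining $\lambda$ to the boundary circle. Hence every bounded finitely connected domain without isolated boundary points has thick complement, with $\kappa=1$ if it is simply connected. We treat this class in Theorem \ref{thm:thick}, and then deduce Theorem \ref{thm:main}.

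As in \cite{KN26}, we work on the covering product and average over the deck group. The object we average is not a solution but a \emph{weight} for the Bochner--Martinelli kernel, in the sense of Berndtsson and Andersson \cite{BA82,And03}. We build it from cutoff functions that do not separate nearby zeros, and this makes the average smooth across the branch locus. The resulting kernel is bounded on $L^1$. To reach $L^\infty$ we integrate by parts against the closed form $f$, as is done on products in \cite{FP19,DPZ20}. Here this is needed only where a zero is much closer to $\partial U$ than the two arguments of the kernel are to each other.

The same weight yields a substitute for the Bergman projection that is free of the restriction \eqref{eq:HW}. On monomial polyhedra, a substitute of a different kind was found by Chakrabarti and Edholm \cite{CE24}.

\begin{theorem}\label{thm:proj}
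Let $U$ be a bounded domain with thick complement.
\begin{itemize}
\item[(i)] There is an integral operator $\Pi$ which is a bounded projection of $L^p(\Sigma^nU)$ onto $A^p(\Sigma^nU)$ for every $1\le p<\infty$.
\item[(ii)] There is no bounded projection of $L^\infty(\G_n)$ onto $H^\infty(\G_n)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For such $U$, the spaces $A^p(\Sigma^nU)$, $1\le p<\infty$, form a complex interpolation scale, and $H^\infty(\Sigma^nU)$ is dense in each of them.
\end{corollary}

Section 2 constructs the weights on $U^n$, and Section 3 carries them down to $\Sigma^nU$. Theorems \ref{thm:main} and \ref{thm:proj} are proved in Sections 4 and 5. The integral estimates used in Section 4 are collected in the Appendix.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$ and $\kappa$, unless stated otherwise, and $A\sim B$ if $A\lesssim B\lesssim A$. The Euclidean norm of a vector or a form is denoted by $|\cdot|$, and $L^p$ norms refer to this norm and to Lebesgue measure $dV$. The operator $\dbar$ acts in the sense of distributions, and $A^p$ is the space of holomorphic functions in $L^p$. For a disc $W=D(c,r)$ we put $aW=D(c,ar)$.

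\section{Weights on $U^n$}

Except where punctures are treated, $U$ has thick complement and $\Omega=\Sigma^nU$. A dilation of $U$ changes $\Omega$ by a linear map, so we assume $U\subset\D$. We fix
\[
N=5n+1.
\]
Points of $\Omega$ are written $P=\Phi(z)$ and $Q=\Phi(w)$, and $Q$ will be the variable of integration. Put $\delta(x)=\dist(x,\partial U)\le1$, $\delta_j=\delta(w_j)$, and
\[
\tau(\xi,x)=1+\frac{|\xi-x|}{\delta(x)},\qquad
t(z,w)=\prod_{j=1}^n\tau(z_j,w_j),\qquad
t(P,Q)=\min_{\sigma\in S_n}t(z,\sigma w).
\]
The tangent space of $\Omega$ is the space $\V\cong\C^n$ of polynomials of degree less than $n$. Besides the Euclidean norm, it carries the norms
\begin{equation}\label{eq:norms}
\|v\|_{w,r}=\sup_{x\in\C}\frac{|v(x)|}{\prod_j(|x-w_j|+r_j)}\quad(r_j>0),
\qquad \|v\|_Q=\|v\|_{w,(\delta_1,\dots,\delta_n)}.
\end{equation}
For a form $\alpha$ on $\V$, $\|\alpha\|_Q$ is the supremum of $|\alpha(v_1,\dots,v_k)|$ over $\|v_i\|_Q\le1$. For a form of mixed degree we add the norms of the homogeneous parts.

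\begin{lemma}\label{lem:whitney}
There are discs $W=D(c_W,r_W)$ covering $U$, and holomorphic functions $a_W$ on $U\times10W$, such that
\begin{itemize}
\item[(i)] the discs $10W$ lie in $U$ and have bounded overlap, and $\delta\sim r_W$ on $10W$;
\item[(ii)] $a_W(x,x)=1$ and $|a_W(\xi,x)|\lesssim\tau(\xi,x)^{-N}$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $c\in U$, let $\lambda$ be a nearest boundary point and $r=\delta(c)/2$. Choose a continuum $E\subset\overline D(\lambda,r)\setminus U$ of diameter at least $\kappa r$. Its logarithmic capacity is at least $\kappa r/4$. The component of $\infty$ in $\widehat\C\setminus E$ contains $c$, hence $U$. Let $\varphi$ map it conformally onto $\D$, with $\varphi(\infty)=0$. Then $\zeta\mapsto\varphi(\lambda+r/\zeta)$ is a univalent self-map of $\D$ fixing $0$, whose derivative at $0$ has modulus at least $\kappa/4$. The Koebe growth theorem gives $|\varphi(c)|\ge\kappa/18$, and the Schwarz lemma gives $|\varphi(\xi)|\le\min\{1,r/|\xi-\lambda|\}$. Thus $h_c=\varphi/\varphi(c)$ satisfies
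\[
h_c(c)=1,\qquad |h_c(\xi)|\le A\,\tau(\xi,c)^{-1}\quad(\xi\in U),\qquad A=45/\kappa.
\]
By the Schwarz lemma again, $|h_c|\ge1/2$ on $D(c,\delta(c)/(4A))$.

By the Vitali covering lemma, there is a disjoint family of discs $D(c,\delta(c)/(200A))$ whose fivefold dilates $W$ cover $U$. Then $\delta\sim r_W$ on $10W$, and comparing areas gives the bounded overlap. Take $a_W(\xi,x)=\big(h_{c_W}(\xi)/h_{c_W}(x)\big)^N$.
\end{proof}

Since $U$ is bounded, only finitely many of the discs have radius above a given positive number. We next construct a partition of unity in $x$ that depends on $Q$ and is constant near each zero of $Q$. It is allowed to be discontinuous in $x$ elsewhere.

\begin{lemma}\label{lem:partition}
There are $c_0=c_0(n,\kappa)\in(0,1/6)$ and functions $\chi_W:\Omega\times U\to[0,1]$, smooth in the first variable, with $\sum_W\chi_W=1$ and $\chi_W(\cdot,x)=0$ for $x\notin2W$, such that the following holds at every $Q=\Phi(w)\in\Omega$.
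\begin{itemize}
\item[(i)] For $x\in U$, $v\in\V$ and $y\in\C^n$,
\[
|d_Q\chi_W(Q,x)(v)|\lesssim\|v\|_Q,\qquad
|d_Q\chi_W(Q,x)(\Phi'(w)y)|\lesssim|y|/\delta(x).
\]
\item[(ii)] There is a neighborhood $\mathcal N$ of $Q$ such that $\chi_W(Q',\cdot)$ is constant on $D(w_j,3c_0\delta_j)$ for all $Q'\in\mathcal N$, all $W$ and all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $W$. For $0\le i\le n$ let $D_i=(1+\frac{i+1}{n+2})W$ and $C_i=\partial D_i$, and put
\[
m_i(Q)=\av_{C_i}|Q(x)|^2\cdot\av_{C_i}|Q(x)|^{-2}\in[1,\infty].
\]
This function is lower semicontinuous. It is finite exactly when $Q$ has no zero on $C_i$, and there it is smooth, with
\begin{equation}\label{eq:dm}
|dm_i(v)|\le4m_i(Q)\sup_{C_i}|v/Q|.
\end{equation}
One of the $n+1$ circles is at distance at least $r_W/(2n+4)$ from all $n$ zeros of $Q$. Hence $\min_im_i(Q)\le A_1$ for a constant $A_1=A_1(n)$. Conversely, there is $c_1=c_1(n)>0$ such that
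\begin{equation}\label{eq:far}
m_i(Q)\le2A_1\quad\Longrightarrow\quad\dist(w_k,C_i)\ge c_1r_W\ \text{ for all }k.
\end{equation}
To see this, rescale $C_i$ to the unit circle. The polynomials $R$ of degree at most $n$ with $\av|R|^2=1$ and $\av|R|^{-2}\le2A_1$ form a compact set, by Fatou's lemma. None of them vanishes on the circle, so they have a common zero-free annulus.

Let $\phi:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,A_1]$ and to $0$ on $[2A_1,\infty]$. Put
\[
\psi_W(Q,x)=\sum_{i=0}^n\phi(m_i(Q))\mathbf 1_{D_i}(x),\qquad
\chi_W=\frac{\psi_W}{\sum_{W'}\psi_{W'}}.
\]
Each $\psi_W$ is smooth in $Q$, is at least $1$ for $x\in W$, and vanishes for $x\notin2W$. By bounded overlap, it is enough to prove (i) and (ii) for $\psi_W$.

Suppose $m_i(Q)\le2A_1$ and $x\in C_i$. By \eqref{eq:far}, $\delta_k\le\delta(x)+|x-w_k|\lesssim|x-w_k|$. Hence $|v(x)/Q(x)|\lesssim\|v\|_Q$. For $v=\Phi'(w)y$ we have $v/Q=-\sum_ky_k/(x-w_k)$, which is $O(|y|/r_W)$ on $C_i$. Now (i) follows from \eqref{eq:dm}.

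Only finitely many discs $2W$ meet $D(w_j,\delta_j/2)$, and they have $r_W\sim\delta_j$. For each of them and each $i$, either $m_i(Q)>2A_1$, so that $\phi\circ m_i$ vanishes near $Q$, or \eqref{eq:far} shows that $C_i$ misses $D(w_j,3c_0\delta_j)$, provided $c_0$ is small. This proves (ii).
\end{proof}

By (ii), the function $\chi_{W,j}(w)=\chi_W(\Phi(w),w_j)$ is smooth on $U^n$, and its differential is the pull-back of $d_Q\chi_W(Q,w_j)$ by $\Phi$.

Fix $P=\Phi(z)$. Following \cite{And03}, let $\iota_v$ be contraction with the $(1,0)$-vector $2\pi i\,v$, and set
\[
\nabla=\iota_{w-z}-\dbar_w\quad\text{on }U^n,\qquad
\nabla=\iota_{Q-P}-\dbar_Q\quad\text{on }\Omega.
\]
These are antiderivations with $\nabla^2=0$.

For $l=0,1,\dots,\infty$, let $\mathcal W_l$ consist of the discs $W$ such that $r_W\ge2^{-l}$ or $10W$ contains a zero of $P$. Put $a^l_W=a_W$ for $W\in\mathcal W_l$, and $a_W^l=0$ otherwise. In both cases $(1-a^l_W(z_j,x))/(x-z_j)$ is holomorphic for $x\in10W$. For finite $l$ the set
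\[
X_l=\bigcup_{W\in\mathcal W_l}\overline{2W}
\]
is compact in $U$, and $\delta(X_l)$ is covered by $O(l+1)$ dyadic intervals, uniformly in $P$. Define smooth forms on $U^n$ by
\begin{align*}
G^l_j&=1-\nabla\Big(\sum_W\chi_{W,j}\frac{1-a_W^l(z_j,w_j)}{2\pi i(w_j-z_j)}\,dw_j\Big)\\
&=\sum_W\chi_{W,j}\,a_W^l(z_j,w_j)+\sum_W\frac{1-a_W^l(z_j,w_j)}{2\pi i(w_j-z_j)}\,\dbar\chi_{W,j}\wedge dw_j,\\
\eta_j^l&=\sum_W\chi_{W,j}\frac{(a_W^{l+1}-a_W^l)(z_j,w_j)}{2\pi i(w_j-z_j)}\,dw_j\qquad(l<\infty).
\end{align*}
Then $\nabla G_j^l=0$ and $\nabla\eta_j^l=G_j^{l+1}-G_j^l$. Consequently the forms
\[
G^l=G_1^l\wedge\dots\wedge G_n^l,\qquad
\Gamma^l=\sum_{j=1}^nG_1^{l+1}\wedge\dots\wedge G_{j-1}^{l+1}\wedge\eta_j^l\wedge G_{j+1}^l\wedge\dots\wedge G_n^l
\]
satisfy
\begin{equation}\label{eq:closed}
\nabla G^l=0,\qquad\nabla\Gamma^l=G^{l+1}-G^l.
\end{equation}

It will be useful to let $Q$ and $w$ vary independently. If $H$ is one of the forms above, $H(Q,w)$ denotes the same expression with $\chi_W(Q,w_j)$ and $\dbar_Q\chi_W(Q,w_j)$ in place of $\chi_{W,j}$ and $\dbar\chi_{W,j}$. It is a form in $dw$ and $d\bar Q$, and the substitution $Q=\Phi(w)$ recovers $H$.

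\begin{lemma}\label{lem:upstairs}
The following hold uniformly in $z$ and $l$.
\begin{itemize}
\item[(i)] Let $Q=\Phi(w)$ and $|w_j'-w_j|\le c_0\delta_j$. Each of $G_j^l(Q,w')$ and $\eta_j^l(Q,w')$ can be written as $\alpha+\beta\wedge dw_j/\delta_j$, where $\alpha$ is a number, $\beta$ is a number or a $(0,1)$-form on $\V$, and
\[
|\alpha|+\|\beta\|_Q\lesssim\tau(z_j,w_j)^{-N}.
\]
\item[(ii)] For finite $l$, $G_j^l$ vanishes unless $w_j\in X_l$, and $\eta_j^l$ vanishes unless $w_j\in X_{l+1}$ and $\delta_j\sim2^{-l}$.
\item[(iii)] $\int_{U^n}|\Gamma^l|\,dV\lesssim2^{-l}(l+1)^{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\tau=\tau(z_j,w_j)$ and $x=w_j'$. A disc $W$ contributing to $\eta_j^l$ has $2^{-l-1}\le r_W<2^{-l}$, $x\in2W$ and $z_j\notin10W$, so that $|x-z_j|\ge8r_W$. This gives (i) and (ii) for $\eta_j^l$.

For $G_j^l$, the bound on $\alpha$ is Lemma \ref{lem:whitney}(ii). By Lemma \ref{lem:partition}(ii), $\beta$ is a holomorphic function of $x\in D(w_j,3c_0\delta_j)$. Since $\sum_W\dbar_Q\chi_W=0$,
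\[
2\pi i(x-z_j)\beta(x)=-\delta_j\sum_Wa_W^l(z_j,x)\,\dbar_Q\chi_W(Q,w_j).
\]
This proves (ii), because $z_j\in X_l$. With Lemma \ref{lem:partition}(i) it also gives $\|\beta(x)\|_Q\lesssim\tau^{-N}$ wherever $|x-z_j|\ge c_0\delta_j/2$. At the remaining points of $\overline D(w_j,c_0\delta_j)$, apply the maximum principle on $D(z_j,c_0\delta_j/2)$. This proves (i).

The same argument, with the second inequality of Lemma \ref{lem:partition}(i), gives $|\Phi^*\beta|\lesssim\tau^{-N}/\delta_j$. Hence, as forms on $U^n$,
\[
|G_j^l|\lesssim\tau^{-N}\delta_j^{-2},\qquad|\eta_j^l|\lesssim2^{-l}\tau^{-N}\delta_j^{-2}.
\]
The integral of $\tau^{-N}\delta_j^{-2}$ over $\{w_j:r\le\delta_j<2r\}$ is $O(1)$ for every $r$. So (iii) follows from (ii) and Fubini's theorem.
\end{proof}

\section{Weights on $\Sigma^nU$}

Define polynomials $M_j=M_j(z,w)\in\V$ by
\[
M_j(x)=-\prod_{i<j}(x-w_i)\prod_{i>j}(x-z_i).
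\]
Then $M_j(z,z)=\partial\Phi/\partial z_j$, and a telescoping sum gives
\begin{equation}\label{eq:hefer}
\Phi(w)-\Phi(z)=\sum_j(w_j-z_j)M_j(z,w).
\end{equation}
For $I=(i_1<\dots<i_k)$, let $\omega_I=\omega_I(z,w)$ be the following $(k,0)$-form on $\V$: the value $\omega_I(v_1,\dots,v_k)$ is $\det(M_1,\dots,M_n)$ with the columns $M_{i_1},\dots,M_{i_k}$ replaced by $v_1,\dots,v_k$. By \eqref{eq:hefer},
\begin{equation}\label{eq:koszul}
\iota_{Q-P}\,\omega_I=2\pi i\sum_{s=1}^k(-1)^{s-1}(w_{i_s}-z_{i_s})\,\omega_{I\setminus\{i_s\}},
\end{equation}
which is also the rule by which $\iota_{w-z}$ acts on the forms $dw_I$.

Let $H=\sum_IH_I\wedge dw_I$ be a smooth form on $U^n$, where the $H_I$ contain no $dw$. On the set of $Q\in\Omega$ with simple zeros, put
\begin{equation}\label{eq:trace}
\Tr_zH=\sum_{w}\frac1{J(w)}\sum_Iw^*H_I\wedge\omega_I(z,w),
\end{equation}
where $w=w(Q)$ runs over the $n!$ local inverses of $\Phi$. In degree zero, the factor $\omega_\emptyset/J$ is the familiar one from the Bergman--Weil formula. Since $\omega_I/J$ is holomorphic in $Q$, \eqref{eq:koszul} shows that
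\begin{equation}\label{eq:commute}
\nabla\Tr_zH=\Tr_z\nabla H.
\end{equation}

To control the division by $J$, we use
\[
\widetilde J(w)=\prod_{i<j}\big(|w_i-w_j|+\delta_i+\delta_j\big),\qquad
\T_w=\{w':|w_j'-w_j|=c_0\delta_j\text{ for all }j\}.
\]

\begin{lemma}\label{lem:det}
Let $Q=\Phi(w)\in\Omega$. Then
\begin{itemize}
\item[(i)] $\exp\big(\av_{\T_w}\log|J|\big)\gtrsim\widetilde J(w)$;
\item[(ii)] $\sup\{|\det(v_1,\dots,v_n)|:\|v_i\|_Q\le1\}\sim\widetilde J(w)\,\delta_1\cdots\delta_n$;
\item[(iii)] $\|\omega_I(z,w')\|_Q\lesssim t(z,w)^n\,\widetilde J(w)\prod_{i\in I}\delta_i$ for $w'\in\T_w$.
\end{itemize}
\end{lemma}

\begin{proof}
By Jensen's formula, the mean of $\log|w_i'-w_j'|$ over $\T_w$ is at least the logarithm of $\max\{|w_i-w_j|,c_0\delta_i,c_0\delta_j\}$. This gives (i). For $w'\in\T_w$ we have $|x-w_i'|\le|x-w_i|+\delta_i$, and always $|x-z_i|\le\tau(z_i,w_i)(|x-w_i|+\delta_i)$. Therefore
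\begin{equation}\label{eq:M}
\|\delta_jM_j(z,w')\|_Q\le t(z,w).
\end{equation}
By (i), there is $w'\in\T_w$ with $|J(w')|\gtrsim\widetilde J(w)$. If $\|v_i\|_Q\le1$, then
\[
|J(w')\det(v_1,\dots,v_n)|=|\det(v_i(w'_j))|\le n!\prod_{j,k}\big(|w_j'-w_k|+\delta_k\big)\lesssim\widetilde J(w)^2\delta_1\cdots\delta_n.
\]
This is the upper bound in (ii). For the lower bound take $v_j=\delta_jM_j(w',w')$. These vectors have norm at most $2^n$ by \eqref{eq:M}, and determinant $J(w')\delta_1\cdots\delta_n$. Part (iii) follows from (ii) and \eqref{eq:M}.
\end{proof}

The forms $G^l$ and $\Gamma^l$ depend on the ordering $z$ of the zeros of $P$. Let $g^l(P,\cdot)$ and $\gamma^l(P,\cdot)$ be the averages of $\Tr_zG^l$ and $\Tr_z\Gamma^l$ over the $n!$ orderings, and let $g=g^\infty$. These forms are Borel measurable in $(P,Q)$. We write $g_k^l$ for the part of $g^l$ of bidegree $(k,k)$, and $\gamma_k^l$ for the part of $\gamma^l$ of bidegree $(k,k-1)$. No other bidegrees occur.

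\begin{theorem}\label{thm:weights}
The forms $g^l(P,\cdot)$ and $\gamma^l(P,\cdot)$ extend smoothly to $\Omega$ and have the following properties, uniformly in $P$ and $l$.
\begin{itemize}
\item[(i)] $g$ is smooth on $\Omega\times\Omega$ and holomorphic in $P$, $\nabla g=0$, and $g_0(P,P)=1$.
\item[(ii)] $\nabla\gamma^l=g^{l+1}-g^l$, and on each compact subset of $\Omega$, $g^l=g$ for large $l$.
\item[(iii)] $\|g^l(P,Q)\|_Q+\|\gamma^l(P,Q)\|_Q\lesssim t(P,Q)^{-4n-1}$.
\item[(iv)] For finite $l$, $g^l$ and $\gamma^l$ are supported in the compact set $\Phi(X_{l+1}^n)$. Each $Q$ lies in the support of $\gamma^l$ for only $O(1)$ values of $l$.
\item[(v)] $\int_\Omega|\gamma^l(P,Q)|\,dV(Q)\lesssim2^{-l}(l+1)^{n-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $H$ be $G^l$ or $\Gamma^l$. Let $\widehat H(Q',w')$ be the form on $\V$ obtained from $H(Q',w')$ by replacing each $dw_I$ with $\omega_I(z,w')$, and put
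\[
F(Q',w')=\sum_{\sigma\in S_n}\frac{\widehat H(Q',\sigma w')}{J(\sigma w')}
=\frac1{J(w')}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\widehat H(Q',\sigma w').
\]
Then $\Tr_zH(Q')=F(Q',w')$ whenever $Q'=\Phi(w')$ and $J(w')\ne0$.

Fix any $Q=\Phi(w)\in\Omega$. Let $\mathcal N$ be as in Lemma \ref{lem:partition}(ii), and let $Y=\bigcup_jD(w_j,3c_0\delta_j)$. For $Q'\in\mathcal N$, the functions $\chi_W(Q',\cdot)$ are constant on each component of $Y$. Hence on $\mathcal N\times Y^n$ we can write $\widehat H$ as a finite sum $\sum_\nu\alpha_\nu(Q')h_\nu(z,w')$, with $\alpha_\nu$ a smooth form and $h_\nu$ holomorphic in $w'$. An alternating holomorphic function on $Y^n$ is divisible by $J$, and the quotient, being symmetric, is a holomorphic function of $\Phi(w')$. It follows that $F(Q',\cdot)$ is holomorphic on $Y^n$, and that $\Tr_zH$ extends smoothly to a neighborhood of $Q$, with value $F(Q,w)$ at $Q$.

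When $l=\infty$, the $h_\nu$ are also holomorphic in $z\in U^n$. After averaging over the orderings they become holomorphic functions of $P$. So $g$ is smooth on $\Omega\times\Omega$ and holomorphic in $P$.

By \eqref{eq:closed}, \eqref{eq:commute} and continuity, $\nabla g=0$ and $\nabla\gamma^l=g^{l+1}-g^l$. Suppose that $Q=P$ has simple zeros. If $w\ne z$ is a permutation of $z$, then \eqref{eq:hefer} shows that $\omega_\emptyset(z,w)=0$. For $w=z$ we have $\omega_\emptyset=J(z)$, and the scalar part of $G^\infty$ equals $1$. So $g_0(P,P)=1$, and by continuity this holds for all $P$. A compact subset of $U$ meets only finitely many discs $2W$, which gives the rest of (ii).

We turn to (iii). By Lemmas \ref{lem:upstairs}(i) and \ref{lem:det}(iii), applied to each ordering of $w$,
\[
|J(w')|\,\|F(Q,w')\|_Q\lesssim\sum_{\sigma\in S_n}t(z,\sigma w)^{n-N}\widetilde J(w)\lesssim t(P,Q)^{-4n-1}\widetilde J(w),\qquad w'\in\T_w.
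\]
The function $\log\|F(Q,\cdot)\|_Q$ is plurisubharmonic on $Y^n$, so its value at $w$ is at most its mean over $\T_w$. Lemma \ref{lem:det}(i) now gives (iii).

Part (iv) follows from Lemma \ref{lem:upstairs}(ii). For (v), recall that every minor of $\Phi'(w)^{-1}$ is, up to sign, a complementary minor of $\Phi'(w)$ divided by $J(w)$. As $\Phi'$ and $\omega_I$ are bounded, \eqref{eq:trace} gives
\[
|\Tr_zH(Q)|\lesssim\sum_{w\in\Phi^{-1}(Q)}\frac{|H(w)|}{|J(w)|^2}.
\]
A change of variables yields $\int_\Omega|\Tr_zH|\,dV\lesssim\int_{U^n}|H|\,dV$, and Lemma \ref{lem:upstairs}(iii) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first prove the following theorem. Its last part is what allows punctures in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:thick}
Let $U\subset\D$ have thick complement and let $\Omega=\Sigma^nU$. There is an integral operator $T$, taking $(0,q)$-forms to $(0,q-1)$-forms for $1\le q\le n$, such that
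\begin{itemize}
\item[(i)] $\dbar Tf=f$ for every $\dbar$-closed $f\in L^1_{(0,q)}(\Omega)$;
\item[(ii)] $\|Tf\|_{L^p}\le C(n,\kappa)\|f\|_{L^p}$ for all $1\le p\le\infty$ and all $f\in L^p_{(0,q)}(\Omega)$;
\item[(iii)] if $Z\subset U$ is finite and $\Theta(P)=\prod_{a\in Z}P(a)$, then $T$ is bounded on $L^p(\Omega,|\Theta|^{-s}dV)$ for $1\le p<\infty$ and $0\le s<2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mu_k(Q)$ be the supremum of $|\alpha|$ over the $(k,0)$-forms $\alpha$ with $\|\alpha\|_Q\le1$. All our kernels will be dominated by
\begin{equation}\label{eq:Lambda}
\Lambda(P,Q)=t(P,Q)^{-4n-1}\sum_{k=0}^n\mu_k(Q)^2\,|Q-P|^{2k+1-2n}.
\end{equation}
By Theorem \ref{thm:weights}(iii) and Lemma \ref{lem:john}(i), with $t=t(P,Q)$,
\begin{equation}\label{eq:euclid}
|g^l_k|\lesssim t^{-4n-1}\mu_k(Q)^2,\qquad|\gamma_k^l|\lesssim t^{-4n-1}\mu_k(Q)\mu_{k-1}(Q).
\end{equation}

\smallskip
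\noindent\emph{Step 1: a solution operator on $L^1$.}
Let $B=B_1+\dots+B_n$ be the Bochner--Martinelli form,
\[
B_m=b\wedge\big((\dbar_P+\dbar_Q)b\big)^{m-1},\qquad b=\frac{\partial_Q|Q-P|^2}{2\pi i\,|Q-P|^2}.
\]
The coefficients of $B_m$ are $O(|Q-P|^{1-2m})$, and their first derivatives are $O(|Q-P|^{-2m})$. Write $[\,\cdot\,]_n$ for the part of a form having degree $n$ in $dQ$, and put
\[
Kf(P)=\int_{Q\in\Omega}[g\wedge B]_n\wedge f,\qquad\Pi f(P)=\int_{Q\in\Omega}g_n\wedge f.
\]
For degree reasons, $\Pi f=0$ if $q\ge1$ and $Kf=0$ if $q=0$. We use the weighted Koppelman formula (\cite{BA82,And03}; see also \cite[Theorem 2.3]{Got08}). It says that, for any $g$ with the properties in Theorem \ref{thm:weights}(i),
\begin{equation}\label{eq:koppelman}
f=\dbar Kf+K\dbar f+\Pi f
\end{equation}
for all smooth compactly supported $(0,q)$-forms $f$ on $\Omega$, $0\le q\le n$.

By \eqref{eq:euclid}, $|[g^l\wedge B]_n|\lesssim\Lambda$ for all $l\le\infty$. So $K$ is bounded on $L^1$, by Lemma \ref{lem:Lambda}(i). We claim that, for $P$ in a compact set $E\subset\Omega$,
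\begin{equation}\label{eq:decay}
|g(P,Q)|\le C_E\dist(Q,\partial\Omega).
\end{equation}
Put $d=\delta_1\cdots\delta_n$. Since $\tau(z_j,w_j)\ge\delta(z_j)/\delta_j$, we have $t(P,Q)\ge c_E/d$. Since $|x-w_j|+\delta_j\ge\delta_j\max\{1,|x|\}$, we have $\|v\|_Q\lesssim|v|/d$, and so $\mu_k(Q)\lesssim d^{-n}$. Hence $|g|\le C_E\,d$. Every $Q'\in\partial\Omega$ has a zero $\lambda\in\partial U$, and then $d\le|Q(\lambda)-Q'(\lambda)|\lesssim|Q-Q'|$. This proves \eqref{eq:decay}.

Now let $f\in L^1_{(0,q)}(\Omega)$ be $\dbar$-closed. Choose $\phi_\nu\in C_c^\infty(\Omega)$ with $0\le\phi_\nu\le1$, $|d\phi_\nu|\lesssim\nu$, and $\phi_\nu=1$ where $\dist(\cdot,\partial\Omega)\ge1/\nu$. By mollification, \eqref{eq:koppelman} holds for $\phi_\nu f$. By \eqref{eq:decay}, $K(\dbar\phi_\nu\wedge f)\to0$ and $\Pi(\phi_\nu f)\to\Pi f$ locally uniformly. Therefore
\begin{equation}\label{eq:solves}
f=\dbar Kf\quad\text{if }q\ge1,\qquad f=\Pi f\quad\text{if }q=0.
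\end{equation}

\smallskip
\noindent\emph{Step 2: the operator $T$.}
Let $\Psi$ be smooth and nondecreasing, with $\Psi=0$ on $[0,1]$ and $\Psi=1$ on $[2,\infty)$. Put
\[
\rho_l=2^{-l/(2n+1)},\qquad\Psi_l=\Psi(|Q-P|/\rho_l)\quad(l\ge0),\qquad\Psi_{-1}=0.
\]
We define $Tf(P)=\int_{Q\in\Omega}\mathcal T\wedge f$, where
\begin{equation}\label{eq:T}
\mathcal T=\sum_{l=0}^\infty\big[(\Psi_l-\Psi_{l-1})\,g^l\wedge B+\gamma^l\wedge\nabla(\Psi_lB)\big]_n.
\end{equation}
Recall that $\nabla$ acts only in $Q$.

The functions $\Psi_l-\Psi_{l-1}$ are nonnegative and sum to $1$ for $Q\ne P$. So the first terms in \eqref{eq:T} contribute $O(\Lambda)$. Since $|d\Psi_l|\lesssim|Q-P|^{-1}$, the part of $\nabla(\Psi_lB)$ of degree $m$ in $dQ$ is $O(|Q-P|^{-2m})$. With $\rho=|Q-P|$ and $1\le k\le n$,
\[
2\mu_k\mu_{k-1}\,\rho^{2k-2n}\le\mu_k^2\,\rho^{2k+1-2n}+\mu_{k-1}^2\,\rho^{2(k-1)+1-2n}.
\]
Hence each of the second terms in \eqref{eq:T} is $O(\Lambda)$, by \eqref{eq:euclid}. Only $O(1)$ of them are nonzero at a given point, by Theorem \ref{thm:weights}(iv). Thus
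\begin{equation}\label{eq:TL}
|\mathcal T|\lesssim\Lambda.
\end{equation}

By Theorem \ref{thm:weights}(ii) and summation by parts, $\sum_l(\Psi_l-\Psi_{l-1})g^l=g-\sum_l\Psi_l\nabla\gamma^l$ for $Q\ne P$. As $\gamma^l$ has odd degree,
\[
[g\wedge B]_n-\mathcal T=\sum_l\big[\nabla(\gamma^l\wedge\Psi_lB)\big]_n=-\sum_l\dbar_Q\big[\gamma^l\wedge\Psi_lB\big]_n.
\]
For fixed $P$, the form $\gamma^l\wedge\Psi_lB$ is smooth and compactly supported in $Q\in\Omega$. So each term on the right integrates to zero against a $\dbar$-closed $f\in L^1$. By the estimates above and the identity $\nabla\gamma^l=g^{l+1}-g^l$, the sum of the moduli of these terms is $O(\Lambda)$. By Lemma \ref{lem:Lambda}(i), $\Lambda(P,\cdot)|f|$ is integrable for almost every $P$. Therefore $Tf=Kf$, and (i) follows from \eqref{eq:solves}.

\smallskip
\noindent\emph{Step 3: Schur's test.}
We show that
\begin{equation}\label{eq:row}
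\sup_{P\in\Omega}\int_\Omega|\mathcal T(P,Q)|\,dV(Q)\lesssim1.
\end{equation}
The first term of index $l$ in \eqref{eq:T} is $O(\Lambda)$, and it is supported where $Q\in\Phi(X_{l+1}^n)$ and $|Q-P|\lesssim\rho_l$. By Lemma \ref{lem:Lambda}(ii), the integral of its modulus is $O((l+1)^n\rho_l)$. For the second term we use $|\nabla(\Psi_lB)|\lesssim\rho_l^{-2n}$ and Theorem \ref{thm:weights}(v). The integral of its modulus is at most a constant times
\[
\rho_l^{-2n}\,2^{-l}(l+1)^{n-1}=\rho_l(l+1)^{n-1}.
\]
Summing over $l$ gives \eqref{eq:row}, which is (ii) for $p=\infty$. For $p<\infty$, H\"older's inequality, \eqref{eq:row} and \eqref{eq:TL} give
\[
|Tf(P)|^p\le C(n,\kappa)^p\int_\Omega\Lambda(P,Q)\,|f(Q)|^p\,dV(Q).
\]
Integrate in $P$ against $dV$ or $|\Theta|^{-s}dV$. Then (ii) follows from Lemma \ref{lem:Lambda}(i), and (iii) from Lemma \ref{lem:puncture}.
\end{proof}

To handle punctures we use the device of \cite[Section 3]{KN26}: multiply the data by a function vanishing on the removed hypersurface, solve across it, and divide. The extension across the hypersurface is the cutoff argument used in \cite{Zha22,KN26}.

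\begin{proof}[Proof of Theorem \ref{thm:main}]
If the given domain has no isolated boundary points, Theorem \ref{thm:thick} applies after a dilation. In general, write it as $U\setminus Z$, where $Z\subset U$ is finite and $U\subset\D$ is finitely connected without isolated boundary points. Then
\[
\Sigma^n(U\setminus Z)=\Omega\setminus\{\Theta=0\}.
\]
Let $f\in L^p_{(0,q)}$ be $\dbar$-closed on this set. Put $\phi_\varepsilon(P)=\prod_{a\in Z}\Psi(|P(a)|/\varepsilon)$, so that $\dbar(\phi_\varepsilon f)=\dbar\phi_\varepsilon\wedge f$ on $\Omega$. The form $\dbar\phi_\varepsilon$ is $O(1/\varepsilon)$. It is supported in a set $E_\varepsilon\subset\Omega$ of volume $O(\varepsilon^2)$ on which $\Theta=O(\varepsilon)$. Hence
\[
\|\dbar\phi_\varepsilon\wedge f\|_{L^1}\le C\|f\|_{L^2(E_\varepsilon)},\qquad
\|\dbar\phi_\varepsilon\wedge\Theta f\|_{L^1}\le C\|f\|_{L^1(E_\varepsilon)}.
\]
Let $\varepsilon\to0$. If $p\ge2$, we find that $f$ is $\dbar$-closed on $\Omega$, and the operator $T$ of Theorem \ref{thm:thick} has the required properties. If $1\le p<2$, we find that $\Theta f$ is $\dbar$-closed on $\Omega$. Then $f\mapsto\Theta^{-1}T(\Theta f)$ is a solution operator on $\Omega\setminus\{\Theta=0\}$. It is bounded on $L^p$ by Theorem \ref{thm:thick}(iii) with $s=p$.
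\end{proof}

\begin{remark}
Kerzman's example \cite{Ker71} adapts to show that, for $(0,1)$-forms on $\G_n$, no gain of integrability is possible. Let $p<r<\infty$, $h=\prod_j(1-z_j)^{-2/r}$ and $s=\sum_jz_j$. Then $f=h\,d\bar s$ is a $\dbar$-closed form in $L^p_{(0,1)}(\G_n)$. If $\dbar u=f$, then $u/h-\bar s$ is holomorphic, so $\int_{|z_2-c|=\varepsilon}(u/h)\,dz_2=2\pi i\varepsilon^2$. Keep $z_1$ near $1$ and $z_2,\dots,z_n$ in small, well separated discs, so that $|J|\sim1$. We obtain $|1-z_1|^{-2}\le C\int|u|^r\,dV(z_2)$, and hence $u\notin L^r(\G_n)$.
\end{remark}

\section{Proof of Theorem \ref{thm:proj}}

\noindent\emph{(i) The range $1\le p<\infty$.}
Let $\Pi$ be the operator of Section 4, acting on functions. By \eqref{eq:decay}, $\Pi u$ is holomorphic for every $u\in L^1(\Omega)$. By \eqref{eq:solves}, $\Pi u=u$ for $u\in A^1(\Omega)$. It remains to prove that $\Pi$ is bounded on $L^p$.

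Lemma \ref{lem:det}(ii) says that $\mu_n(Q)^{-1}\sim\widetilde J(w)\delta_1\cdots\delta_n$. By \eqref{eq:euclid} and a change of variables,
\begin{equation}\label{eq:Pi}
|\Pi u(\Phi(z))|\lesssim\int_{U^n}\frac{|u(\Phi(w))|\,|J(w)|^2}{t(z,w)^{4n+1}\,\widetilde J(w)^2\,\delta_1^2\cdots\delta_n^2}\,dV(w).
\end{equation}
From $|z_i-z_j|\le\tau(z_i,w_i)\tau(z_j,w_j)(|w_i-w_j|+\delta_i+\delta_j)$ we get $|J(z)|\le t(z,w)^{n-1}\widetilde J(w)$. Also $|J(w)|\le\widetilde J(w)$. Hence
\[
|J(z)|^{2/p}\,|J(w)|^{2-2/p}\le t(z,w)^{2n-2}\,\widetilde J(w)^2.
\]
Put $u^\sharp=|u\circ\Phi|\,|J|^{2/p}$, so that $\|u^\sharp\|_{L^p(U^n)}^p=n!\,\|u\|^p_{L^p(\Omega)}$. Then \eqref{eq:Pi} gives
\[
(\Pi u)^\sharp\lesssim(R\otimes\dots\otimes R)\,u^\sharp,\qquad
R\phi(\xi)=\int_U\frac{\phi(x)}{\tau(\xi,x)^3\,\delta(x)^2}\,dV(x).
\]
For fixed $x$, the kernel of $R$ is a radially decreasing function of $\xi-x$ with integral $O(1)$. The adjoint of $R$ is therefore dominated by the Hardy--Littlewood maximal operator, which is bounded on $L^{p'}$ for $1<p'\le\infty$. So $R$ is bounded on $L^p(U)$ for $1\le p<\infty$, and Fubini's theorem finishes the proof.

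\medskip
\noindent\emph{(ii) The exponent $p=\infty$.}
The map $\xi\mapsto(x-\xi)^n$ from $\D$ to $\G_n$ has a holomorphic left inverse, the mean of the zeros. So $H^\infty(\D)$ is isometric to a complemented subspace of $H^\infty(\G_n)$. If the latter were complemented in the injective Banach space $L^\infty(\G_n)$, then $H^\infty(\D)$ would be injective. But $H^\infty(\D)$ is not complemented in $L^\infty(\partial\D)$; see \cite[Chapter 9]{Hof62}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The projection $\Pi$ does not depend on $p$, so the spaces $A^p$ interpolate as the spaces $L^p$ do. If $u\in A^p(\Omega)$ and $\phi_\nu$ are the cutoffs of Section 4, then $\Pi(\phi_\nu u)\to u$ in $L^p$. Each $\Pi(\phi_\nu u)$ is bounded, by \eqref{eq:Pi}.
\end{proof}

\appendix
\section{Integral Estimates on $\Sigma^nU$}

Here we estimate the kernel $\Lambda$ of \eqref{eq:Lambda}. For any complex norm $\|\cdot\|$ on $\C^n$, define the norms of forms and the numbers $\mu_k$ as we did for $\|\cdot\|_Q$. It is immediate from the definition that
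\begin{equation}\label{eq:mono}
\|\cdot\|\le t\,\|\cdot\|'\quad\Longrightarrow\quad\mu_k\le t^k\mu_k'.
\end{equation}

\begin{lemma}\label{lem:john}
For every complex norm on $\C^n$, with constants depending only on $n$,
\begin{itemize}
\item[(i)] $|\alpha|\lesssim\mu_k\mu_{k'}\|\alpha\|$ for every $(k,k')$-form $\alpha$;
\item[(ii)] for $0\le k\le n$ and $\rho>0$,
\[
\mu_k^2\int_{|v|\le\rho}(1+\|v\|)^{-2n-1}\,|v|^{2k+1-2n}\,dV(v)\lesssim\rho.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By John's theorem, the norm is comparable to a Hermitian norm. So in suitable unitary coordinates $\|v\|\sim\sum_js_j|v_j|$, with $s_1\ge\dots\ge s_n>0$. In the coordinates $s_jv_j$, the norm of a form is comparable to its largest coefficient. This gives $\mu_k\sim s_1\cdots s_k$ and (i). Integrating over all $(v_1,\dots,v_k)\in\C^k$, and over $|v_j|\le\rho$ for $j>k$, we get
\[
\int_{|v|\le\rho}(1+\|v\|)^{-2n-1}dV(v)\lesssim(s_1\cdots s_k)^{-2}\rho^{2n-2k}.
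\]
Thus the shell $\rho/2<|v|\le\rho$ contributes $O(\rho)$ in (ii). Now sum over dyadic shells.
\end{proof}

\begin{lemma}\label{lem:Lambda}
The following hold uniformly in the point that is kept fixed.
\begin{itemize}
\item[(i)] $\int_\Omega\Lambda(P,Q)\,dV(P)\lesssim1$.
\item[(ii)] If $X\subset U$ is compact and $\delta(X)$ is covered by $\nu$ intervals of the form $[r,2r)$, then
\[
\int_{\{Q\in\Phi(X^n):\,|Q-P|\le\rho\}}\Lambda(P,Q)\,dV(Q)\lesssim\nu^n\rho.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Expanding $\prod_j\big((x-w_j)+(w_j-z_j)\big)$ shows that
\begin{equation}\label{eq:expand}
1+\|\Phi(z)-\Phi(w)\|_{w,r}\le\prod_j\Big(1+\frac{|z_j-w_j|}{r_j}\Big).
\end{equation}
In particular $1+\|P-Q\|_Q\le t(P,Q)$. Since $\diam\Omega\lesssim1$, (i) follows from Lemma \ref{lem:john}(ii) for the norm $\|\cdot\|_Q$.

For (ii), fix an ordering $z$ of the zeros of $P$. Given $Q\in\Phi(X^n)$, order its zeros so that $t:=t(P,Q)=t(z,w)$. Choose left endpoints $r_j$ of the given intervals with $r_j\le\delta_j<2r_j$. Then
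\[
|x-z_j|+r_j\le\tau(z_j,w_j)\big(|x-w_j|+\delta_j\big),
\]
so $\|\cdot\|_Q\le t\,\|\cdot\|_{z,r}$. By \eqref{eq:mono}, $\mu_k(Q)\le t^n\mu_k^r$, where $\mu_k^r$ belongs to the norm $\|\cdot\|_{z,r}$. Exchanging $z$ and $w$ in \eqref{eq:expand} gives $1+\|Q-P\|_{z,r}\le2^nt$. Therefore
\[
\Lambda(P,Q)\lesssim\big(1+\|Q-P\|_{z,r}\big)^{-2n-1}\sum_{k=0}^n(\mu_k^r)^2\,|Q-P|^{2k+1-2n}.
\]
There are at most $\nu^n$ choices of $r$. Apply Lemma \ref{lem:john}(ii) to each of them.
\end{proof}

\begin{lemma}\label{lem:puncture}
Let $Z\subset U$ be finite, $\Theta(P)=\prod_{a\in Z}P(a)$ and $0\le s<2$. There is a constant $C$ such that
\[
\int_\Omega\Lambda(P,Q)\,|\Theta(P)|^{-s}\,dV(P)\le C\,|\Theta(Q)|^{-s},\qquad Q\in\Omega.
\]
\end{lemma}

\begin{proof}
In this proof constants may also depend on $U$, $Z$ and $s$, but not on $Q$. As $\overline\Omega$ is compact, it is enough to integrate over $\Omega\cap\mathcal N$ for some neighborhood $\mathcal N$ of a given $P_0\in\overline\Omega$. Let $a_1,\dots,a_m$ be the points of $Z$ at which $P_0$ vanishes. If $m=0$, the claim follows from Lemma \ref{lem:Lambda}(i), since $\Theta$ is bounded on $\Omega$.

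Let $m\ge1$. Every $P$ near $P_0$ has a unique factorization $P_1\cdots P_mR$ into monic polynomials, where the zeros of $P_i$ are close to $a_i$ and those of $R$ stay away from $Z$. The factors are coprime, so their coefficients are local holomorphic coordinates. Put $y_i=P_i(a_i)$. Let $y'$ consist of the other nonleading Taylor coefficients of the $P_i$ at $a_i$, and the nonleading coefficients of $R$. Take for $\mathcal N$ a small polydisc $Y\times Y'$ in the coordinates $(y,y')$. Then $|\Theta|\sim|y_1\cdots y_m|$ on $\mathcal N$, and $\Omega\cap\mathcal N$ is a union of slices $Y\times\{y'\}$.

Fix such a slice. The zeros that move along it stay in a fixed compact subset of $U$, and $\tau(\xi,x)\sim1/\delta(x)$ for $\xi$ in that subset. So $t(P,Q)$ changes only by a bounded factor on the slice. The function $\rho(y)=|P-Q|$ is bounded and Lipschitz. Hence, for a small fixed $c>0$, both $\rho$ and $\Lambda$ are comparable to their values at $y$ on the set
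\[
Y_y=\{\tilde y\in Y:|\tilde y-y|<c\rho(y)\}.
\]
For given $\tilde y\in Y$, the set of $y\in Y$ with $\tilde y\in Y_y$ has measure $\gtrsim\rho(\tilde y)^{2m}$. By Fubini's theorem, and because $s<2$,
\[
\int_Y\Lambda\,|\Theta|^{-s}\,dV
\lesssim\int_Y\frac{\Lambda}{\rho^{2m}}\Big(\int_{Y_y}|\Theta|^{-s}\,dV\Big)dV(y)
\lesssim\int_Y\Lambda\prod_{i=1}^m\big(|y_i|+\rho\big)^{-s}\,dV(y).
\]
Finally $|Q(a_i)|\lesssim|y_i|+\rho$, so the last product is $\lesssim|\Theta(Q)|^{-s}$. Integrate in $y'$ and use Lemma \ref{lem:Lambda}(i).
\end{proof}

\begin{thebibliography}{CKY19}

\bibitem[AY04]{AY04} J. Agler and N. J. Young, \emph{The hyperbolic geometry of the symmetrized bidisc}, J. Geom. Anal. \textbf{14} (2004), 375--403.

\bibitem[And03]{And03} M. Andersson, \emph{Integral representation with weights I}, Math. Ann. \textbf{326} (2003), 1--18.

\bibitem[BA82]{BA82} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier \textbf{32} (1982), no.~3, 91--110.

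\bibitem[CE24]{CE24} D. Chakrabarti and L. D. Edholm, \emph{Projections onto $L^p$-Bergman spaces of Reinhardt domains}, Adv. Math. (2024).

\bibitem[CG15]{CG15} D. Chakrabarti and S. Gorai, \emph{Function theory and holomorphic maps on symmetric products of planar domains}, J. Geom. Anal. \textbf{25} (2015); arXiv:1307.4607.

\bibitem[CJY20]{CJY20} L. Chen, M. Jin and Y. Yuan, \emph{Bergman projection on the symmetrized bidisk}, arXiv:2004.02785.

\bibitem[CKY19]{CKY19} L. Chen, S. G. Krantz and Y. Yuan, \emph{$L^p$ regularity of the Bergman projection on domains covered by the polydisk}, arXiv:1903.10497.

\bibitem[DPZ20]{DPZ20} R. X. Dong, Y. Pan and Y. Zhang, \emph{Uniform estimates for the canonical solution to the $\dbar$-equation on product domains}, arXiv:2006.14484.

\bibitem[FP19]{FP19} M. Fassina and Y. Pan, \emph{Supnorm estimates for $\dbar$ on product domains in $\C^n$}, arXiv:1903.10475.

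\bibitem[G\"ot08]{Got08} E. G\"otmark, \emph{Weighted integral formulas on manifolds}, Ark. Mat. \textbf{46} (2008); arXiv:math/0611082.

\bibitem[Hof62]{Hof62} K. Hoffman, \emph{Banach Spaces of Analytic Functions}, Prentice-Hall, 1962.

\bibitem[H\"or65]{Hor65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[HW23]{HW23} Z. Huo and B. D. Wick, \emph{$L^p$ regularity of the Bergman projection on the symmetrized polydisc}, arXiv:2303.10002.

\bibitem[Ker71]{Ker71} N. Kerzman, \emph{H\"older and $L^p$ estimates for solutions of $\dbar u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math. \textbf{24} (1971), 301--379.

\bibitem[KN26]{KN26} T. V. Khanh and T. Nguyen, \emph{$L^p$ estimates for the $\dbar$-problem on rational Hartogs triangles}, arXiv:2607.26907.

\bibitem[Li22]{Li22} S.-Y. Li, \emph{Solving the Kerzman's problem on the sup-norm estimate for $\dbar$ on product domains}, arXiv:2211.01507.

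\bibitem[Sib80]{Sib80} N. Sibony, \emph{Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\dbar u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee}, Invent. Math. \textbf{62} (1980), 235--242.

\bibitem[YaZ25]{YaZ25} L. Yao and Y. Zhang, \emph{On $\dbar$ homotopy formulae for product domains: Nijenhuis--Woolf's formulae and optimal Sobolev estimates}, arXiv:2502.00925.

\bibitem[Yua22]{Yua22} Y. Yuan, \emph{Uniform estimates of the Cauchy--Riemann equation on product domains}, arXiv:2207.02592.

\bibitem[YuZ]{YuZ} Y. Yuan and Y. Zhang, \emph{Weighted Sobolev estimates of $\dbar$ on domains covered by polydiscs}, preprint.

\bibitem[Zha22]{Zha22} Y. Zhang, \emph{Optimal $L^p$ regularity for $\dbar$ on the Hartogs triangle}, arXiv:2207.04944.

\end{thebibliography}

\end{document}
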